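\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ecc}{\mathfrak{h}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\ver}{\mathrm{vert}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp Cheeger inequalities for the bipartiteness constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite non-bipartite graph of degree $d$ whose bipartite double cover is vertex-transitive. Examples are the vertex-transitive graphs and the Cayley and Cayley sum graphs, twisted or not. For these examples, Saha bounded the edge and vertex bipartiteness constants from below by $\ecc_\Gamma/(90d)$ and $h_\Gamma/135$, where $\ecc_\Gamma$ and $h_\Gamma$ are the edge and vertex Cheeger constants. We replace the first bound by the sharp bound $\min\{1/d,\ecc_\Gamma/3\}$, and the second by $h_\Gamma/7$. As $h_\Gamma\to0$, we obtain $(1/4-o(1))h_\Gamma$, uniformly in the degree. The constant $1/4$ is optimal, and we show that the error term cannot be removed.
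\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a finite, undirected, $d$-regular graph with $n\geq2$ vertices, possibly with loops and multiple edges. We write $\ecc_\Gamma$, $h_\Gamma$ for its edge and vertex Cheeger constants, and $\beta_{\edge,\Gamma}$, $\beta_{\ver,\Gamma}$ for its edge and vertex bipartiteness constants. The definitions are recalled in Section~\ref{Sec:Notation}. Let $1=\mu_1\geq\dots\geq\mu_n$ be the eigenvalues of the normalized adjacency operator. The discrete Cheeger--Buser inequality, and its dual due to Trevisan \cite{Trevisan} and Bauer and Jost \cite{BJ}, read
\begin{equation}\label{Eqn:Cheeger}
\frac{\ecc_\Gamma^2}{2}\leq 1-\mu_2\leq 2\ecc_\Gamma,
\qquad
\frac{\beta_{\edge,\Gamma}^2}{2}\leq 1+\mu_n\leq 2\beta_{\edge,\Gamma}.
\end{equation}

A non-bipartite expander of bounded degree can be arbitrarily close to bipartite. Breuillard, Green, Guralnick and Tao \cite[Appendix E]{BGGT} found that this does not happen for Cayley graphs. Biswas \cite{Biswas} made their result quantitative, and Biswas and Saha \cite{BS} extended it to vertex-transitive graphs. Moorman, Ralli and Tetali \cite{MRT} compared the bipartiteness constants of a Cayley graph directly with its Cheeger constants. Saha \cite[Theorem 1.1]{Saha} then proved
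\begin{equation}\label{Eqn:Saha}
\beta_{\edge,\Gamma}\geq\frac{\ecc_\Gamma}{90d},
\qquad
\beta_{\ver,\Gamma}\geq\frac{h_\Gamma}{135}
\end{equation}
for the non-bipartite members of four classes: Cayley sum graphs, twisted Cayley graphs, twisted Cayley sum graphs and vertex-transitive graphs. More precisely, \cite[Theorems 3.1, 3.2]{Saha} give $\beta_{\edge,\Gamma}\geq\frac1{90}\min\{1/d,\ecc_\Gamma\}$, and allow $40$ and $60$ in place of $90$ and $135$ for vertex-transitive graphs. Hu and Liu \cite{HL} also obtained $\beta_{\ver,\Gamma}=\Omega(h_\Gamma)$ for Cayley sum graphs and vertex-transitive graphs. For Cayley graphons of groups with no subgroup of index two, Pokharanakar \cite{Pok} has a degree-free edge bound with the constant $200$.

For the eigenvalues, the sharp comparison is now known. Following Li and Liu \cite{LL} and Saha \cite{Saha2}, Ding, Hu, Liu and Zhou \cite{DHLZ} proved that $1+\mu_n\geq\min\{2/d,(1-\mu_2)/4\}$ for a class containing all the simple connected graphs above. Through \eqref{Eqn:Cheeger} this gives $\beta_{\edge,\Gamma}\geq\min\{1/d,\ecc_\Gamma^2/16\}$, which is only quadratic in $\ecc_\Gamma$.

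Our aim is to find the right constants in \eqref{Eqn:Saha}. The only symmetry we need is that the bipartite double cover $\Gamma\times K_2$ be vertex-transitive. All four classes have this property (Lemma~\ref{Lemma:Classes}).

\begin{theorem}\label{Thm:Main}
Suppose that $\Gamma$ is non-bipartite and that its bipartite double cover is vertex-transitive. Then
\[
\beta_{\edge,\Gamma}\geq\min\Bigl\{\frac1d,\frac{\ecc_\Gamma}{3}\Bigr\}\geq\frac{2\ecc_\Gamma}{3d},
\qquad
\beta_{\ver,\Gamma}\geq\frac{h_\Gamma}{7}.
\]
\end{theorem}

The edge bound is sharp. The triangle gives equality throughout, so the best constant in place of $90$ is $3/2$. Each term of the minimum is also attained by simple vertex-transitive graphs of arbitrarily large degree. Moreover, we describe exactly what happens when $\beta_{\edge,\Gamma}<\ecc_\Gamma/3$: every optimal pair then comes from a subgroup of index two, and $d\beta_{\edge,\Gamma}$ is an integer (Theorem~\ref{Thm:Edge}).

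For graphs with small Cheeger constant, we determine the optimal constants in both inequalities.

\begin{theorem}\label{Thm:Asymptotic}
For every $\varepsilon>0$ there is a $c>0$ such that the following hold for every $\Gamma$ as in Theorem~\ref{Thm:Main}.
\begin{enumerate}
\item If $d\ecc_\Gamma\leq c$, then $\beta_{\edge,\Gamma}\geq(\frac12-\varepsilon)\ecc_\Gamma$.
\item If $h_\Gamma\leq c$, then $\beta_{\ver,\Gamma}\geq(\frac14-\varepsilon)h_\Gamma$.
\end{enumerate}
\end{theorem}

The odd cycles show that $\frac12$ and $\frac14$ cannot be increased. For sum graphs, and for Cayley graphs of abelian groups, we have an explicit form of part (2) which is valid for all values of $h_\Gamma$.

\begin{theorem}\label{Thm:Sum}
Let $\Gamma$ be a Cayley sum graph, a twisted Cayley sum graph, or a Cayley graph whose connection set is closed under conjugation. If $\Gamma$ is non-bipartite, then
\[
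\beta_{\ver,\Gamma}\geq\frac{h_\Gamma}{4+h_\Gamma}.
\]
\end{theorem}

Every odd cycle has $\beta_{\ver,\Gamma}=h_\Gamma/4$, so one might expect that $\beta_{\ver,\Gamma}\geq h_\Gamma/4$ always holds. This is false, even for arbitrarily small $h_\Gamma$.

\begin{theorem}\label{Thm:Example}
For every integer $m\geq132$, there is a simple, connected, non-bipartite, vertex-transitive graph $\Gamma$ with $h_\Gamma=4/(m-2)$ and $\beta_{\ver,\Gamma}\leq h_\Gamma/(4+h_\Gamma)$.
\end{theorem}

As in \cite{BGGT,MRT,Saha}, we intersect an almost bipartite configuration with its translates, and we use an argument of Fre\u{\i}man \cite{Freiman} when no intersection has intermediate size. We do this on the double cover, where uncrossing a set with one translate produces a subset whose boundary is no larger. For Theorem~\ref{Thm:Asymptotic}, we show in addition that a set with small boundary is almost independent of one of its translates (Section~\ref{Sec:IVT}). Theorem~\ref{Thm:Main} is obtained from Theorems~\ref{Thm:Edge} and~\ref{Thm:Vertex}. Theorems~\ref{Thm:Asymptotic} and~\ref{Thm:Sum} are proved in Section~\ref{Sec:Small}, and the examples are in Section~\ref{Sec:Examples}.

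\begin{remark}
The least $C$ such that $h_\Gamma\leq C\beta_{\ver,\Gamma}$ for all graphs in Theorem~\ref{Thm:Main} satisfies $4<C\leq7$. We do not determine it, and we do not know whether Theorem~\ref{Thm:Sum} extends to all these graphs. Our bound for $1/c$ in Theorem~\ref{Thm:Asymptotic} is a tower of exponentials of height $O(1/\varepsilon)$.
\end{remark}

\section{An intermediate value lemma}\label{Sec:IVT}

In this section, $X$ is a finite connected graph, identified with its vertex set, and $\calG$ is a transitive group of automorphisms of $X$. Let $\nu$ be the uniform probability measure on $X$. For $A\subseteq X$, let $\partial A$ be the set of vertices outside $A$ with a neighbour in $A$. The symbol $\E$ denotes a uniform average. For real functions on $X$, put $\langle u,v\rangle=\E(uv)$ and $(gu)(x)=u(g^{-1}x)$. For a subgroup $H$ of $\calG$, the operator $\Pi_Hu=\E_{g\in H}\,gu$ is the orthogonal projection onto the $H$-invariant functions. Hence
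\begin{equation}\label{Eqn:Projection}
\E_{g\in H}\langle u,gu\rangle=\|\Pi_Hu\|^2 .
\end{equation}

\begin{lemma}\label{Lemma:Average}
Let $Z\subseteq X$, and let $u$ be a function with $|u(x)-u(y)|\leq1_Z(x)+1_Z(y)$ for all adjacent $x,y$. If $H$ has index $m$ in $\calG$, then $\|\Pi_Hu-\E u\|\leq m\,\nu(Z)$.
\end{lemma}

\begin{proof}
Put $\zeta=\Pi_H1_Z$. Averaging the hypothesis over $H$ gives $|\Pi_Hu(x)-\Pi_Hu(y)|\leq\zeta(x)+\zeta(y)$ for adjacent $x,y$. Both $\Pi_Hu$ and $\zeta$ are constant on each $H$-orbit $O$, and $\nu(O)\geq1/m$. Any two orbits are joined by a chain of distinct orbits in which consecutive ones contain adjacent vertices. Therefore
\[
\max\Pi_Hu-\min\Pi_Hu\leq2\sum_O\zeta(O)\leq2m\sum_O\nu(O)\zeta(O)=2m\,\nu(Z).
\]
The standard deviation of a function is at most half the length of its range.
\end{proof}

The next lemma is related to the approximate intermediate value theorem of Green and Konyagin \cite{GK} for $\mathbb Z/p\mathbb Z$ (see also \cite{Sanders}). The three-part decomposition in its proof is the one familiar from spectral proofs of the regularity lemma, such as \cite{Szegedy}.

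\begin{lemma}\label{Lemma:IVT}
For every $\gamma\in(0,1]$ there is a $z_0(\gamma)>0$, independent of $X$ and $\calG$, with the following property. If $A\subseteq X$ and $\nu(\partial A)<z_0(\gamma)$, then $|\nu(A\cap gA)-\nu(A)^2|<\gamma$ for some $g\in\calG$.
\end{lemma}

\begin{proof}
Define two decreasing sequences by
\[
\lambda_0=1,\qquad\omega_j=(\gamma/33)^{1/\lambda_j},\qquad\lambda_{j+1}=\gamma^2\omega_j/64,
\]
and put $J=\lceil4/\gamma\rceil$ and $z_0(\gamma)=\omega_J\sqrt{\gamma/2}$. Let $v=1_A-\nu(A)$, so that $\|v\|\leq1$ and $\langle v,gv\rangle=\nu(A\cap gA)-\nu(A)^2$. Suppose that $|\langle v,gv\rangle|\geq\gamma$ for all $g$.

The operator $Tu=\E_{g\in\calG}\langle u,gv\rangle gv$ is positive semidefinite, commutes with $\calG$, and has trace at most $1$. By the pigeonhole principle, there is a $j$ with $0\leq j<J$ such that the component $v_2$ of $v$ belonging to the eigenvalues in $(\lambda_{j+1},\lambda_j]$ has $\|v_2\|^2\leq\gamma/4$. Write $v=v_1+v_2+v_3$, where $v_1$ belongs to the eigenvalues above $\lambda_j$ and $v_3$ to those at most $\lambda_{j+1}$. Put $\rho_i(g)=\langle v_i,gv_i\rangle$. The eigenspaces are $\calG$-stable, so $\langle v,gv\rangle=\rho_1(g)+\rho_2(g)+\rho_3(g)$, and
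\[
|\rho_2(g)|\leq\gamma/4,\qquad
\E_g\,\rho_3(g)^2=\langle Tv_3,v_3\rangle\leq\gamma^2\omega_j/64 .
\]

The orbit of $v_1$ lies in the unit ball of a space of dimension at most $1/\lambda_j$. By comparing volumes, this ball is covered by at most $(1+32/\gamma)^{1/\lambda_j}\leq1/\omega_j$ balls of radius $\gamma/16$. One of them contains $gv_1$ for at least $\omega_j|\calG|$ elements $g$. Hence
\[
B=\{t\in\calG:\|tv_1-v_1\|\leq\gamma/8\}
\]
has at least $\omega_j|\calG|$ elements. For $g\in\calG$ and $t\in B$, we have $|\rho_1(gt)-\rho_1(g)|\leq\gamma/8$. Given $g$, the bound on $\E\rho_3^2$ provides a $t\in B$ with $|\rho_3(gt)|\leq\gamma/8$. Thus
\[
|\rho_1(g)|\geq|\rho_1(gt)|-\frac\gamma8\geq\gamma-\frac\gamma4-\frac\gamma8-\frac\gamma8=\frac\gamma2
\qquad\text{for every }g\in\calG .
\]
It follows that $\rho_1(gt)$ and $\rho_1(g)$ have the same sign for all $g\in\calG$ and $t\in B$. As $\rho_1(1)\geq0$, we get $\rho_1\geq\gamma/2$ on the subgroup $H$ generated by $B$. This subgroup has index at most $1/\omega_J$. Since $\Pi_H$ preserves the eigenspaces of $T$, \eqref{Eqn:Projection} and Lemma~\ref{Lemma:Average} with $Z=\partial A$ give
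\[
\sqrt{\gamma/2}\leq\|\Pi_Hv_1\|\leq\|\Pi_Hv\|\leq\nu(\partial A)/\omega_J .
\]
This contradicts $\nu(\partial A)<z_0(\gamma)$.
\end{proof}

\section{The bipartiteness constants}

\subsection{Notation}\label{Sec:Notation}

Let $V$ be the vertex set of $\Gamma$. The adjacency matrix is symmetric, with non-negative integer entries and row sums $d$. For $P,Q\subseteq V$, let $e(P,Q)$ be the sum of its entries over $P\times Q$. Let $\calN(P)$ be the set of vertices having a neighbour in $P$, so that $\partial P=\calN(P)\setminus P$. We use the same notation in other graphs. The Cheeger constants are
\[
\ecc_\Gamma=\min_{0<|P|\leq n/2}\frac{e(P,P^c)}{d|P|}\leq1,
\qquad
h_\Gamma=\min_{0<|P|\leq n/2}\frac{|\partial P|}{|P|}\leq\frac{\lceil n/2\rceil}{\lfloor n/2\rfloor}\leq2 .
\]
The constants $\beta_{\edge,\Gamma}$ and $\beta_{\ver,\Gamma}$ are the respective minima of
\[
\frac{e(L,R^c)+e(R,L^c)}{d|L\cup R|},
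\qquad
\frac{|L\cap\calN(L)|+|R\cap\calN(R)|+|\partial(L\cup R)|}{|L\cup R|}
\]
over all pairs $(L,R)$ of disjoint subsets of $V$, not both empty.

The \emph{bipartite double cover} $X$ of $\Gamma$ has vertex set $V\times\{0,1\}$, with $e(\{x\},\{y\})$ edges between $(x,0)$ and $(y,1)$ and no other edges. Let $\pi:X\to V$ be the projection, and let $\iota$ be the automorphism $(x,i)\mapsto(x,1-i)$. The pairs $(L,R)$ correspond bijectively to the nonempty sets $A\subseteq X$ with $A\cap\iota A=\emptyset$, by
\[
A=(L\times\{0\})\cup(R\times\{1\}).
\]
We call $A$ the \emph{lift} of $(L,R)$. The map $\pi$ is injective on $A$.

Let $G$ be a finite group, $S\subseteq G$, and $\sigma$ an automorphism of $G$. The twisted Cayley graph and the twisted Cayley sum graph have vertex set $G$. The neighbours of $x$ are the elements $\sigma(xs)$ in the former and $\sigma(x^{-1}s)$ in the latter, for $s\in S$. When $\sigma$ is the identity, they are the Cayley graph and the Cayley sum graph. We consider them only when they are undirected.

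\begin{lemma}\label{Lemma:Classes}
If $\Gamma$ is a vertex-transitive graph, a twisted Cayley graph or a twisted Cayley sum graph, then $X$ is vertex-transitive.
\end{lemma}

\begin{proof}
Because of $\iota$, it is enough to have transitivity on $V\times\{0\}$. In the first case, the automorphisms of $\Gamma$ provide it. In the second, use $(x,0)\mapsto(gx,0)$, $(y,1)\mapsto(\sigma(g)y,1)$ for $g\in G$. In the third, use
\begin{equation}\label{Eqn:Tau}
\tau_g:\quad(x,0)\mapsto(xg,0),\qquad(y,1)\mapsto(\sigma(g)^{-1}y,1).
\end{equation}
These maps preserve adjacency by the definitions.
\end{proof}

Both Cheeger constants vanish if $\Gamma$ is disconnected. So, until the end of Section~\ref{Sec:Small}, we assume that $\Gamma$ is connected and satisfies the hypotheses of Theorem~\ref{Thm:Main}. Then $d\geq2$ and $X$ is connected. Let $\calG$ be any transitive group of automorphisms of $X$ containing $\iota$. We keep the notation of Section~\ref{Sec:IVT}, so that $\nu(B)=|B|/(2n)$.

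\subsection{The edge bipartiteness constant}\label{Sec:Edge}

Put $\eta=d\ecc_\Gamma$ and $b=d\beta_{\edge,\Gamma}$. For $B\subseteq X$, put $\nabla B=e(B,B^c)/(2n)$. Let $(L,R)$ attain $\beta_{\edge,\Gamma}$, let $A$ be its lift, and put
\[
a=\nu(A)\leq\tfrac12,\qquad\delta(g)=\nu(A\setminus gA)=\nu(gA\setminus A).
\]
We have $e(A,A^c)=e(L,R^c)+e(R,L^c)$, and so $\nabla A=ba$.

Suppose that $B\cap\iota B=\emptyset$. Then $|\pi(B)|=|B|$, and every edge leaving $\pi(B)$ lifts to an edge leaving $B$. Hence
\begin{equation}\label{Eqn:Fold}
\nabla B\geq\eta\min\{\nu(B),\tfrac12-\nu(B)\}.
\end{equation}
For arbitrary $B,C\subseteq X$, counting each edge gives the standard identity
\begin{equation}\label{Eqn:Uncross}
\nabla B+\nabla C=\nabla(B\setminus C)+\nabla(C\setminus B)+\tfrac1n\,e\bigl(B\cap C,(B\cup C)^c\bigr).
\end{equation}

\begin{lemma}\label{Lemma:EdgeGap}
For every $g\in\calG$, we have $\eta\min\{\delta(g),\frac12-\delta(g)\}\leq ba$.
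\end{lemma}

\begin{proof}
By \eqref{Eqn:Uncross},
\[
\nabla(A\setminus gA)+\nabla(A\setminus g^{-1}A)=\nabla(A\setminus gA)+\nabla(gA\setminus A)\leq2ba .
\]
Both sets on the left lie in $A$ and have measure $\delta(g)$. Apply \eqref{Eqn:Fold} to them.
\end{proof}

\begin{theorem}\label{Thm:Edge}
If $\beta_{\edge,\Gamma}<\ecc_\Gamma/3$, then $A$ is an orbit of a subgroup of index two in $\calG$, we have $L\cup R=V$, and $d\beta_{\edge,\Gamma}$ is a positive integer. Consequently, in all cases,
\[
\beta_{\edge,\Gamma}\geq\min\Bigl\{\frac1d,\frac{\ecc_\Gamma}3\Bigr\}\geq\frac{2\ecc_\Gamma}{3d}.
\]
\end{theorem}

\begin{proof}
Assume that $\eta>3b$. By Lemma~\ref{Lemma:EdgeGap},
\begin{equation}\label{Eqn:EdgeGap}
\min\{\delta(g),\tfrac12-\delta(g)\}<a/3\leq1/6\qquad(g\in\calG).
\end{equation}
Thus $\delta>1/3$ outside the set $H=\{g:\delta(g)<1/6\}$. The three pairwise symmetric differences of $A$, $gA$, $gg'A$ have measures $2\delta(g)$, $2\delta(g')$, $2\delta(gg')$. Every vertex lies in none or in exactly two of them, so
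\[
\delta(gg')\leq\delta(g)+\delta(g'),\qquad\delta(gg')\leq1-\delta(g)-\delta(g').
\]
The first inequality shows that $H$ is a subgroup. The second shows that a product of two elements outside $H$ lies in $H$, so the index is at most two. Since $\delta(\iota)=a$, \eqref{Eqn:EdgeGap} forces $a>3/8$ and $\iota\notin H$. So $H$ has index two.

Let $\chi:\calG\to\{\pm1\}$ be the character with kernel $H$, and let $f=2\cdot1_A-1$. We have $\langle f,gf\rangle=1-4\delta(g)$, so $\chi(g)\langle f,gf\rangle>1/3$ for all $g$. The function $w=\E_g\,\chi(g)gf$ is the orthogonal projection of $f$ onto $\{u:gu=\chi(g)u\text{ for all }g\}$. Hence
\[
\|w\|^2=\langle w,f\rangle>1/3 .
\]
By transitivity, $|w|$ is a constant, and this constant exceeds $1/2$. The set $W=\{w>0\}$ is $H$-stable and $\iota W=W^c$. Thus $W$ and $W^c$ are the two orbits of $H$. Put $r=\nu(A\triangle W)$. Then $\langle w,f\rangle=\|w\|(1-2r)$, so $1-2r=\|w\|$ and $r<1/4$.

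We show that $r=0$. The group $\calG$ preserves the partition $\{W,W^c\}$, so every vertex sends the same number $t$ of edges to the other part. Connectivity gives $t\geq1$. As $W$ is the lift of a pair whose ratio is $t/d$, we also have $t\geq b$. There are $tn$ edges between $W$ and $W^c$, and at most $2nrt$ of them meet $A\triangle W$. The others join $A\cap W$ to $(A\cup W)^c$. The sets $A\setminus W$ and $W\setminus A$ have measure less than $1/4$, and each is disjoint from its image under $\iota$. So \eqref{Eqn:Uncross} and \eqref{Eqn:Fold} give
\[
ba+\frac t2\geq\eta r+t(1-2r).
\]
Using $a\leq1/2$, $r<1/4$ and $t\geq b$, we get
\[
\frac b2\geq\eta r+t\Bigl(\frac12-2r\Bigr)\geq\frac b2+(\eta-2b)r .
\]
Hence $r=0$, that is, $A=W$. Therefore $L\cup R=V$ and $b=t\geq1$. The last inequality of the theorem holds because $d\geq2$ and $\ecc_\Gamma\leq1$.
\end{proof}

\begin{remark}
For a Cayley graph of $G$, we may take $\calG=G\times\langle\iota\rangle$. Thus either $\beta_{\edge,\Gamma}\geq\ecc_\Gamma/3$, or every optimal pair consists of the two cosets of a subgroup of index two in $G$.
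\end{remark}

\subsection{The vertex bipartiteness constant}\label{Sec:Vertex}

Write $h=h_\Gamma$ and $\beta=\beta_{\ver,\Gamma}$. The pair $(V,\emptyset)$ shows that $\beta\leq1$. Now let $(L,R)$ attain $\beta$, and let $A$ be its lift. Put
\[
Z=\partial A,\qquad A^*=X\setminus(A\cup Z),\qquad k=|Z|\geq1,
\]
and let $a$, $z$, $a^*$ be the measures of $A$, $Z$, $A^*$. We claim that
\begin{equation}\label{Eqn:Sizes}
z\leq2\beta a,\qquad z\leq\frac\beta{1+\beta},\qquad a^*\geq\frac{1-\beta}2 .
\end{equation}
Indeed, put $l=|L\cup R|$, $i=|L\cap\calN(L)|+|R\cap\calN(R)|$ and $j=|\partial(L\cup R)|$. Then $i+j=\beta l$, $l+j\leq n$, and
\[
k=|\calN(L)\setminus R|+|\calN(R)\setminus L|\leq i+2j .
\]
So $k\leq2\beta l$ and $l+k\leq n+\beta l$, which give the first and third inequalities. For the second, $i+j\leq l$ implies that $z\leq\frac{i/2+j}{l+j}\leq\frac{i+j}{l+i+j}$.

The role of $\delta$ is now played by
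\[
\Delta(g)=\tfrac12\bigl(\nu(A\cap gA^*)+\nu(A^*\cap gA)+z\bigr).
\]
Let $\phi=1_A-1_{A^*}$. For adjacent $x,y$, we have
\begin{equation}\label{Eqn:Lip}
|\phi(x)-\phi(y)|\leq1_Z(x)+1_Z(y).
\end{equation}
The number $4\Delta(g)$ is the average of $2\cdot1_{\{\phi\cdot g\phi=-1\}}+1_Z+1_{gZ}$. Going through the possible values of $\phi$ and $g\phi$ at a vertex, we obtain
\begin{equation}\label{Eqn:Delta}
4\Delta(g)=2-\E|\phi+g\phi|=1-\langle\phi,g\phi\rangle+\langle1_Z,g1_Z\rangle .
\end{equation}

\begin{lemma}\label{Lemma:VertexGap}
The following hold.
\begin{enumerate}
\item For every $g\in\calG$, there is an integer $q$ with $0\leq q\leq n/2$ such that
\[
q\geq2n\min\{\Delta(g),\tfrac12-\Delta(g)\}-\frac k2,\qquad hq\leq k,
\]
and such that $h(n-k)\leq2k$ or $h\lfloor n/2\rfloor\leq\lceil n/2\rceil-q$.
\item If $\Delta\leq1/4$ on all of $\calG$, then $\beta\geq h/(4+h)$.
\item If $H$ is a subgroup of index $m$ in $\calG$, then $\E_{\calG}\Delta-\E_H\Delta\leq m^2z^2/4$.
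\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $g$ by $g^{-1}$ interchanges $|A\cap gA^*|$ and $|A^*\cap gA|$, and does not change $\Delta(g)$. So assume that $|A\cap gA^*|\geq|A^*\cap gA|$. Put $B=A\cap gA^*$ and $C=(A\cup Z)\setminus gA$. Then $B\cup\calN(B)\subseteq C$ and $|C|=k+|A^*\cap gA|$. Hence
\[
|B|\geq2n\Delta(g)-\frac k2,\qquad|C|\leq2n\Delta(g)+\frac k2,\qquad|C\setminus B|\leq k .
\]
The sets $\pi(B)$ and $V\setminus\pi(C)$ are disjoint, have no edges between them, and together miss at most $k$ vertices of $V$. Call them $P$ and $Q$, in such an order that $|P|\geq|Q|$, and put $q=|Q|$. As $|\pi(B)|=|B|$ and $|\pi(C)|\leq|C|$, the lower bound on $q$ holds. Also $hq\leq|\partial Q|\leq k$.

If $|P|\leq n/2$, then $h(n-k)/2\leq h|P|\leq k$. Otherwise, $P$ has a subset of size $\lfloor n/2\rfloor$. The boundary of that subset avoids $Q$, so it has at most $\lceil n/2\rceil-q$ elements.

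(2) By (1), $h(\Delta(g)-z/2)\leq z$ for all $g$. By transitivity,
\begin{equation}\label{Eqn:Mean}
\E_\calG\Delta=aa^*+z/2 .
\end{equation}
So $haa^*\leq z$, and \eqref{Eqn:Sizes} gives $h(1-\beta)\leq4\beta$.

(3) Lemma~\ref{Lemma:Average} and \eqref{Eqn:Lip} give $\|\Pi_H\phi\|^2\leq(\E\phi)^2+m^2z^2$. Also $\|\Pi_H1_Z\|^2\geq z^2$. By \eqref{Eqn:Delta} and \eqref{Eqn:Projection},
\[
4\E_H\Delta=1-\|\Pi_H\phi\|^2+\|\Pi_H1_Z\|^2\geq1-(\E\phi)^2+z^2-m^2z^2=4\E_\calG\Delta-m^2z^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{Thm:Vertex}
We have $\beta_{\ver,\Gamma}\geq h_\Gamma/7$.
\end{theorem}

\begin{proof}
Suppose that $h>7\beta$. Since $k\geq1$, we have $i+j\geq1$ and $\beta\geq1/n$. As $h\leq2$, this gives $n\geq4$, and hence $h\leq3/2$. By \eqref{Eqn:Sizes},
\begin{equation}\label{Eqn:Contrary}
h>\frac{7z}{1-z}=\frac{7k}{2n-k},\qquad z<\frac3{17}.
\end{equation}
In particular $n>2k$, and $A^*\neq\emptyset$. A finite connected graph has a vertex whose removal leaves it connected. By transitivity, every vertex of $X$ has this property. Since $Z$ separates $A$ from $A^*$, it follows that $k\geq2$.

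We first show that $\Delta$ takes no value in $[1/6,1/3]$. Otherwise, Lemma~\ref{Lemma:VertexGap}(1) provides a $q$ with $6q\geq2n-3k$. From $hq\leq k$ and \eqref{Eqn:Contrary}, we get $7q\leq2n-k-1$. Subtracting gives $q\leq2k-1$, so $2n\leq6q+3k\leq15k-6$. The alternative $h(n-k)\leq2k$ is impossible, since with \eqref{Eqn:Contrary} it would give $3n<5k$. The other alternative yields
\[
\frac{7k}{2n-k}<h\leq\frac{n+1-2q}{n-1}\leq\frac{n+3+3k}{3(n-1)} .
\]
Clearing denominators, we get $F(n)>0$, where $F(x)=2x^2+(6-16k)x+18k-3k^2$. But $F$ is convex, $2k<n\leq(15k-6)/2$, and
\[
F(2k)=3k(10-9k)<0,\qquad F\Bigl(\frac{15k-6}2\Bigr)=\frac{21}2k(2-k)\leq0 .
\]
This contradiction proves the assertion.

Let $H=\{g:\Delta(g)<1/6\}$. It contains the identity, as $\Delta(1)=z/2$. For $x,y,w\in[-1,1]$,
\[
|x+y|+|y+w|=\max\{|x+2y+w|,|x-w|\}\leq2+|x+w| .
\]
Applied to $\phi$, $g\phi$, $gg'\phi$ in \eqref{Eqn:Delta}, this gives $\Delta(gg')\leq\Delta(g)+\Delta(g')$. Since $\Delta>1/3$ outside $H$, the set $H$ is a subgroup. Let $m$ be its index. If $m=1$, then Lemma~\ref{Lemma:VertexGap}(2) gives $\beta\geq h/6$, contrary to our assumption. By \eqref{Eqn:Mean},
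\[
\frac13\Bigl(1-\frac1m\Bigr)\leq\E_\calG\Delta\leq\frac{(1-z)^2}4+\frac z2=\frac{1+z^2}4<\frac4{15}.
\]
So $2\leq m\leq4$. Finally, Lemma~\ref{Lemma:VertexGap}(3) gives
\[
\frac{m^2z^2}4\geq\Bigl(1-\frac1m\Bigr)\bigl(\E_{\calG\setminus H}\Delta-\E_H\Delta\bigr)>\frac{m-1}{6m}.
\]
Hence $z^2>\frac{2(m-1)}{3m^3}\geq\frac1{32}>\frac9{289}$, which contradicts \eqref{Eqn:Contrary}.
\end{proof}

\section{The asymptotically optimal constants}\label{Sec:Small}

\begin{proof}[Proof of Theorem~\ref{Thm:Asymptotic}]
We may assume that $\varepsilon<1/4$. Put $\gamma=\varepsilon/4$ and $c=\min\{\gamma,z_0(\gamma)\}$. Suppose that $A\subseteq X$ has measure $a\leq1/2$ and that $\nu(\partial A)<c$. By Lemma~\ref{Lemma:IVT}, there is a $g\in\calG$ for which $\delta(g)=\nu(A\setminus gA)$ is within $\gamma$ of $a(1-a)$. Since $a/2\leq a(1-a)\leq1/4$, this $g$ satisfies
\begin{equation}\label{Eqn:Good}
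\min\{\delta(g),\tfrac12-\delta(g)\}\geq\frac a2-\gamma .
\end{equation}

For (1), use the notation of Section~\ref{Sec:Edge}. We may assume that $b<\eta/2$. Then $a>1/4$, by \eqref{Eqn:Fold} with $B=A$. Also $\nu(\partial A)\leq\nabla A=ba<c$. So Lemma~\ref{Lemma:EdgeGap} and \eqref{Eqn:Good} give
\[
ba\geq\eta\Bigl(\frac a2-\gamma\Bigr)\geq\eta a\Bigl(\frac12-\varepsilon\Bigr).
\]

For (2), use the notation of Section~\ref{Sec:Vertex}. We may assume that $\beta<h/4$. Then $a>1/4$, since otherwise $|L\cup R|\leq n/2$ and $h\leq j/l\leq\beta$. Also $z\leq\beta<c$. Choose $g$ as in \eqref{Eqn:Good}. Both $\nu(A\cap gA^*)$ and $\nu(A^*\cap gA)$ lie in $[\delta(g)-z,\delta(g)]$, so $|\Delta(g)-\delta(g)|\leq z/2$. The integer $q$ of Lemma~\ref{Lemma:VertexGap}(1) therefore satisfies
\[
\frac q{2n}\geq\frac a2-\gamma-z\geq a\Bigl(\frac12-2\varepsilon\Bigr).
\]
Now $hq\leq k$ gives $ha(\frac12-2\varepsilon)\leq z\leq2\beta a$.
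\end{proof}

For Theorem~\ref{Thm:Sum}, we use automorphisms with small displacement in place of Lemma~\ref{Lemma:IVT}. A permutation of the vertices of a graph is a \emph{step} if it sends every vertex to one of its neighbours. An automorphism of $X$ is \emph{short} if it is a product of two steps; the steps themselves need not be automorphisms. Let $\calG_0$ be the group generated by the short automorphisms. It preserves $V\times\{0\}$, and it is normalized by $\iota$.

\begin{lemma}\label{Lemma:Short}
If $\Gamma$ is connected and as in Theorem~\ref{Thm:Sum}, then $\calG_0$ is transitive on $V\times\{0\}$.
\end{lemma}

\begin{proof}
As $X$ is connected, it suffices to find, for every $x\in V$ and $x'\in\calN(\calN(x))$, a short automorphism taking $(x,0)$ to $(x',0)$. For a Cayley graph with $S$ closed under conjugation, each map $(x,i)\mapsto(xs,1-i)$ with $s\in S$ is both a step and an automorphism. The products of two such maps suffice.

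For a twisted Cayley sum graph, put $\theta_s(x)=\sigma(x^{-1}s)$ for $s\in S$. As the graph is undirected, $\theta_s$ and $\theta_s^{-1}$ are steps of $\Gamma$, and
\[
\calN(x)=\{\theta_s(x):s\in S\}=\{\theta_s^{-1}(x):s\in S\}.
\]
At $x=1$ this says that $\sigma(S)=S$. A computation gives
\[
\theta_s^{-1}\theta_t(x)=st^{-1}x,\qquad\theta_s\theta_t^{-1}(x)=x\,\sigma(t^{-1}s).
\]
So the set $T=\calN(\calN(1))$ equals both $SS^{-1}$ and $\sigma(S^{-1}S)$. It is stable under $\sigma$ and under inversion, and $\calN(\calN(x))=xT$. Moreover, left and right multiplication by any element of $T$ are both products of two steps of $\Gamma$. Lifting these steps separately on the two sides of $X$, we see that the automorphism $\tau_g$ of \eqref{Eqn:Tau} is short for every $g\in T$. It takes $(x,0)$ to $(xg,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sum}]
By Lemma~\ref{Lemma:Short}, we may take $\calG=\calG_0\cup\iota\calG_0$ in Section~\ref{Sec:Vertex}. Suppose that $\beta<h/(4+h)$. Then $\beta<1/3$, and \eqref{Eqn:Sizes} gives $z<1/4$ and
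\begin{equation}\label{Eqn:ContrarySum}
h>\frac{4\beta}{1-\beta}\geq\frac{4z}{1-2z}=\frac{2k}{n-k}.
\end{equation}
Let $I=[\frac14-\frac z2,\frac14+\frac z2]$. If $\Delta(g)\in I$, then the integer $q$ of Lemma~\ref{Lemma:VertexGap}(1) is at least $n/2-k$, and hence at least $\lceil n/2\rceil-k$. So $h\leq2k/(n-k)$ or $h\leq k/\lfloor n/2\rfloor\leq2k/(n-1)$. Both contradict \eqref{Eqn:ContrarySum}. Thus $\Delta$ avoids $I$.

By \eqref{Eqn:Lip}, $\E|\phi\circ\theta-\phi|\leq2z$ for every step $\theta$. Hence $\E|\tau\phi-\phi|\leq4z$ for every short $\tau$, and \eqref{Eqn:Delta} gives $|\Delta(g\tau)-\Delta(g)|\leq z$. Since $I$ is closed and has length $z$, the function $\Delta$ stays on one side of $I$ on each coset of $\calG_0$. On $\calG_0$ it is below $I$, as $\Delta(1)=z/2$. If it were above $I$ on $\iota\calG_0$, then Lemma~\ref{Lemma:VertexGap}(3) would give $z/2<\E_\calG\Delta-\E_{\calG_0}\Delta\leq z^2$, which is false. So $\Delta<1/4$ on $\calG$, and Lemma~\ref{Lemma:VertexGap}(2) contradicts our assumption.
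\end{proof}

\section{Sharpness of the bounds}\label{Sec:Examples}

\subsection{Odd cycles}
The cycle of odd length $n$ has
\[
\ecc_\Gamma=\frac2{n-1},\qquad\beta_{\edge,\Gamma}=\frac1n,\qquad h_\Gamma=\frac4{n-1},\qquad\beta_{\ver,\Gamma}=\frac1{n-1}.
\]
The Cheeger constants are attained by a path on $(n-1)/2$ vertices. The bipartiteness constants are attained by properly $2$-colouring the cycle minus an edge and the cycle minus a vertex, respectively. So the constants in Theorem~\ref{Thm:Asymptotic}, and the constant $4$ in Theorem~\ref{Thm:Sum}, are optimal. For $n=3$, we have $\beta_{\edge,\Gamma}=\ecc_\Gamma/3=2\ecc_\Gamma/(3d)$.

\subsection{Large degrees}
In the complete bipartite graph $K_{D,D}$, a set $P$ with $x$ and $y$ vertices on the two sides satisfies
\begin{equation}\label{Eqn:KDD}
e(P,P^c)=D(x+y)-2xy\geq\tfrac12|P||P^c|\geq\tfrac D2\min\{|P|,|P^c|\}.
\end{equation}
For even $D\geq6$, add a perfect matching inside each side of $K_{D,D}$. The resulting graph is vertex-transitive and non-bipartite, with $d=D+1$. It has $\beta_{\edge,\Gamma}\leq1/d$ and $\ecc_\Gamma\geq D/(2d)\geq3/d$. So the term $1/d$ in Theorem~\ref{Thm:Main} is attained.

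Next, let $\Gamma$ be the Cartesian product of a triangle and $K_{D,D}$, with $D\geq8$ and $d=D+2$. Properly $2$-colour the three copies of $K_{D,D}$, two alike and the third oppositely. This shows that $\beta_{\edge,\Gamma}\leq2/(3d)$. Given $P\subseteq V$, let $P'$ be the union of the copies in which $P$ has more than $D$ vertices, and put $t=|P\triangle P'|$. By \eqref{Eqn:KDD}, at least $Dt/2\geq4t$ edges inside the copies leave $P$. The number of edges between copies which leave $P$ is at least
\[
2\min\{|P'|,n-|P'|\}-2t\geq2\min\{|P|,n-|P|\}-4t .
\]
Thus $\ecc_\Gamma\geq2/d$, and the term $\ecc_\Gamma/3$ in Theorem~\ref{Thm:Main} is attained.

\subsection{Graphs below one quarter}
We work in the cube $Q_m$ on $\{0,1\}^m$, and denote the antipodal map by a bar. We use two isoperimetric inequalities. The first is the edge isoperimetric inequality \cite{Harper}: at least $t\log_2(2^r/t)$ edges leave any set of $t\geq1$ vertices of $Q_r$. The second is due to Ellis and Leader \cite{EL}. If $U=\overline U\subseteq\{0,1\}^m$ and $|U|\leq2^{m-1}$, then $e(U,U^c)\geq2e(I,I^c)$, where $I$ consists of the first $|U|/2$ vertices in the binary ordering. This set $I$ lies in a subcube of dimension $m-2$.

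\begin{lemma}\label{Lemma:Cube}
If $m\geq6$, $U=\overline U$ and $|U|\leq\frac{17}{32}2^m$, then $e(U,U^c)\geq2|U|$ in $Q_m$.
\end{lemma}

\begin{proof}
Each vertex of a subcube of dimension $m-2$ has two neighbours outside it. So if $|U|\leq2^{m-1}$, then $e(U,U^c)\geq4|I|=2|U|$. Otherwise, $|U|=2^{m-1}+2t$ with $1\leq t\leq2^{m-6}$, and we apply the Ellis--Leader inequality to $U^c$. The corresponding $I$ is a subcube of dimension $m-2$ with $t$ vertices removed. Hence
\[
e(I,I^c)\geq2(2^{m-2}-t)+t\log_2(2^{m-2}/t)\geq2^{m-1}+2t=|U| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Example}]
Let $V$ be the set of edges of $Q_m$, so that $n=m2^{m-1}$. Join $f,f'\in V$ when $\overline f$ and $f'$ have at least one endpoint in common. This defines a simple graph $\Gamma$ on which the automorphism group of $Q_m$ acts transitively. If $f$ and $f'$ share an endpoint, then both are adjacent to $\overline f$. So any two vertices of $\Gamma$ are joined by a walk of even length, and $\Gamma$ is connected and non-bipartite.

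Let $L$ and $R$ consist of the edges inside the facets $\{x_1=0\}$ and $\{x_1=1\}$. These sets are independent in $\Gamma$, and together they miss only the $n/m$ edges in the first direction. Hence $\beta_{\ver,\Gamma}\leq1/(m-1)$. It remains to show that $h_\Gamma=4/(m-2)$, since then $h_\Gamma/(4+h_\Gamma)=1/(m-1)$.

Put $K=(m+2)/(m-2)$. As $m\geq132$, we have $K^2\leq17/16$. For $F\subseteq V$, put $N(F)=|F\cup\calN(F)|$. We claim that
\begin{equation}\label{Eqn:Antipodal}
N(F)\geq K|F|\qquad\text{if }F=\overline F\text{ and }|F|\leq Kn/2 .
\end{equation}
Let $U$ be the set of endpoints of the members of $F$. Then $U=\overline U$, and $\calN(F)$ consists of all edges of $Q_m$ meeting $U$. So, with $e$ computed in $Q_m$,
\[
2N(F)=m|U|+e(U,U^c),\qquad2|F|\leq m|U|-e(U,U^c).
\]
If $|U|\leq\frac{17}{32}2^m$, then Lemma~\ref{Lemma:Cube} gives \eqref{Eqn:Antipodal}. Otherwise, $N(F)>\frac{17}{32}n\geq K^2n/2\geq K|F|$.

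Now suppose that some $F\subseteq V$ has $|F|\leq n/2$ and $N(F)<K|F|$. Since $\overline F\subseteq\calN(F)$, we have $|F\cup\overline F|<Kn/2$. So \eqref{Eqn:Antipodal} applies to $F\cup\overline F$ and to $F\cap\overline F$. The function $N$ is submodular, and therefore
\[
2N(F)=N(F)+N(\overline F)\geq N(F\cup\overline F)+N(F\cap\overline F)\geq2K|F| ,
\]
a contradiction. Thus $h_\Gamma\geq K-1=4/(m-2)$. Equality is attained by the set $F$ of edges inside $\{x_1=x_2\}$, which has $|F|=(m-2)2^{m-2}$ and $N(F)=(m+2)2^{m-2}$.
\end{proof}

\end{document}
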